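\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fin}{{\overline{\mathbf{Fin}}}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cO}{\mathscr{O}}
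\newcommand{\cX}{\mathscr{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Tot}{Tot}

\title[Functors on non-empty finite sets and outer functors]{Higher extensions for functors on non-empty finite sets and for outer functors on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Powell and Vespa calculated $\Hom$ and $\Ext^1$ between the tensor powers of the augmentation ideal functor on non-empty finite sets, and predicted a relationship with the extensions between tensor powers of the abelianization in the category of outer functors on free groups.

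We calculate both families of Ext groups, in all degrees and over any commutative ring. The prediction holds in a precise form: the image of the outer Ext groups in the Ext groups of all functors on free groups is exactly the Hom module of Powell and Vespa. We deduce that Ext groups between polynomial outer functors change on passing to the category of all outer functors, which settles a question left open by Hainaut.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $\kk$ and write $\F(\cC;\kk)$ for the category of functors from $\cC$ to $\kk$-modules. This paper is about two such categories and the relationship between their Ext groups.

The first is $\F(\Fin;\kk)$, where $\Fin$ is the category of non-empty finite sets and all maps. It contains the linearization $P\colon X\mapsto \kk[X]$ and the kernel $\Pb$ of the augmentation $P\to\kk$. The main theorem of Powell and Vespa \cite[Theorem 1]{PV}, where $\Pb$ is written $\overline{\kk[-]}$, determines $\Ext^i_{\Fin}(\Pb^{\otimes a},\Pb^{\otimes b})$ for $i\le 1$. Our first result covers all $i$ and constructs the morphisms explicitly.

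\begin{THM}[Theorem \ref{thm:fin}]\label{THM:fin}
For $a,b\in\N$ and $i>0$,
\[
\Ext^i_{\Fin}(\Pb^{\otimes a},\Pb^{\otimes b})\cong
\begin{cases}\sgn_a\otimes\sgn_b & i=b-a\\ 0&\text{otherwise.}\end{cases}
\]
For $b>a>0$,
\[
\Hom_{\Fin}(\Pb^{\otimes a},\Pb^{\otimes b})\cong
\Pb(\mathbf a)^{\otimes b}\Big/\sum_{\emptyset\ne S\subsetneq\mathbf a}\Pb(S)^{\otimes b},
\]
and this module has an explicit basis indexed by certain ordered partitions of $\mathbf b$. Both isomorphisms are compatible with the actions of $\sym_a$ and $\sym_b$.
\end{THM}

The second category is that of \emph{outer functors} \cite{PV2}: the functors on the category $\gr$ of finitely generated free groups on which inner automorphisms act trivially. It is $\F(\cO;\kk)$, where $\cO$ is the category of finitely generated free groups and conjugacy classes of homomorphisms. It contains $\A\colon G\mapsto G_{\mathrm{ab}}\otimes\kk$. A stated goal of \cite{PV} is to understand the domain of the map
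\begin{equation}\label{eq:compare}
\Ext^i_{\cO}(\A^{\otimes a},\A^{\otimes b})\longrightarrow \Ext^i_{\gr}(\A^{\otimes a},\A^{\otimes b}).
\end{equation}
By a theorem of Vespa \cite{V}, the codomain vanishes for $i\neq b-a$, and for $i=b-a$ it is the free module $\kk\Sur(\mathbf b,\mathbf a)$ on the set of surjections. By Pirashvili's theorem for pointed sets \cite{Pi}, the same module contains $\Hom_{\Fin}(\Pb^{\otimes a},\Pb^{\otimes b})$. Powell and Vespa expect the image of \eqref{eq:compare} to be closely related to this submodule. As evidence, they announce an isomorphism $\Ext^1_{\cO}(\A^{\otimes a},\A^{\otimes a+1})\cong\Hom_{\Fin}(\Pb^{\otimes a},\Pb^{\otimes a+1})$ when $\kk$ is a field \cite[Introduction]{PV}.

Our main result determines both the image and the kernel of \eqref{eq:compare}. Let $M$ be the multiplicative monoid $\Z\setminus\{0\}$, and let $\kk(c)$ be $\kk$ with $m\in M$ acting by $m^c$. Set
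\begin{equation}\label{eq:E}
E^n(c,b):=\begin{cases}0& n=0\text{ and }c=b\\ \Ext^n_{\kk[M]}(\kk(c),\kk(b))&\text{otherwise.}\end{cases}
\end{equation}
These modules vanish for $n<0$ and are given by an elementary complex (Proposition \ref{prop:M}).

\begin{THM}[Theorem \ref{thm:outer}]\label{THM:outer}
Let $\kk$ be any commutative ring and let $a,b\geq 1$.
\begin{enumerate}
\item For $i=b-a$, the image of \eqref{eq:compare} is $\Hom_{\Fin}(\Pb^{\otimes a},\Pb^{\otimes b})\subset\kk\Sur(\mathbf b,\mathbf a)$.
\item For every $i$, the kernel of \eqref{eq:compare} is a direct summand as a $\kk$-module and is isomorphic to
\[
\bigoplus_{j\ge1}E^{\,i-1-2j}(a+j,\,b),
\]
with trivial actions of $\sym_a$ and $\sym_b$.
\end{enumerate}
\end{THM}

In characteristic zero this reads as follows.

\begin{COR}[Corollary \ref{cor:Q}]\label{COR:Q}
If $\kk$ is a $\Q$-algebra and $a,b\ge1$, then
\[
\Ext^i_{\cO}(\A^{\otimes a},\A^{\otimes b})\cong
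\begin{cases}
\Hom_{\Fin}(\Pb^{\otimes a},\Pb^{\otimes b}) & i=b-a\\
\Hom_\Z(\Lambda^n\Q^\times_{>0},\kk) & b>a,\ \ i=2(b-a)+1+n,\ \ n\ge1\\
0&\text{otherwise.}
\end{cases}
\]
\end{COR}

Over a field of positive characteristic, \eqref{eq:compare} need not be injective even for $i=b-a$ (Example \ref{ex:p}).

Hainaut \cite{H} studied the corresponding groups over $\Q$ in the smaller category of \emph{polynomial} outer functors, where they remain largely unknown. He left open whether they agree with the groups above \cite[Remark 3.2]{H}. Without the outer condition the analogous statement is true, by Djament, Pirashvili and Vespa \cite{DPV}.

\begin{COR}[Corollary \ref{cor:pol}]
For $\kk=\Q$, the comparison map from Ext in polynomial outer functors to Ext in all outer functors is in general neither injective nor surjective. Surjectivity already fails for $\Ext^2(\A^{\otimes2},\A^{\otimes4})$.
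\end{COR}

Apart from \cite{PV}, the work closest to Theorem \ref{THM:fin} is due to Powell \cite{Po1,Po2}. In characteristic zero he describes the projective covers of the $\Pb^{\otimes a}$ and recovers the characters of the Hom modules. The coresolution of $\Pb^{\otimes a}$ that we use appears, over any ring, in \cite[Section 3]{Po1}. The higher Ext groups in Theorem \ref{THM:fin} are a short step from these results, and they are the groups suggested by the Koszul cohomology in \cite[Theorem 4]{PV}. The principal novelty is Theorem \ref{THM:outer}, whose proof uses both parts of Theorem \ref{THM:fin}. The idea of calculating Ext on free groups by extending functors to disconnected spaces is due to Arone \cite{A}, in the pointed setting. Section \ref{sec:graphs} gives a direct proof of the unpointed version that we need.

\bigskip
\noindent{\bf Strategy of proof and organization.}
We connect $\Fin$ and $\cO$ through the $\infty$-category $\cG$ of connected finite graphs, whose homotopy category is $\cO$ (Section \ref{sec:cats}).
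\begin{enumerate}
\item Theorem \ref{THM:fin} is proved in Section \ref{sec:fin}, using only classical homological algebra.
\item In Section \ref{sec:graphs} we show that Ext between the $\A^{\otimes a}$ over $\cG$ is a regrading of Ext between the $\Pb^{\otimes a}$ over $\Fin$.
\item The main step is Section \ref{sec:outer}. Non-cyclic subgroups of a free group have trivial centralizer, and we deduce that the difference between Ext over $\cG$ and Ext over $\cO$ is detected on the circle. There it is governed by the cohomology of $\mathbb{CP}^\infty$. This yields a long exact sequence for arbitrary reduced outer functors.
\item In Section \ref{sec:final} we determine the maps in this sequence and obtain Theorem \ref{THM:outer}.
\end{enumerate}

\subsection{Notation}
\begin{itemize}
\item $\mathbf n=\{1,\dots,n\}$ and $[n]=\{0,\dots,n\}$, so that $[\bullet]$ is a cosimplicial object of $\Fin$.
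\item $\delta_x\in P(X)$ is the basis element given by $x\in X$.
\item $\sym_n$ acts on $n$-fold tensor powers by place permutations, and $\sgn_n$ is its sign representation over $\kk$.
\item $\Sigma$ is the shift that raises homological degree by one.
\item An outer functor is \emph{reduced} if it vanishes on the trivial group.
\end{itemize}

\section{Categories of graphs and their functor categories}\label{sec:cats}

This section collects standard material used from Section \ref{sec:graphs} onwards.

\subsection{Categories of graphs}
Let $\cX$ be the full subcategory of the $\infty$-category of spaces on the non-empty finite graphs. It contains $\Fin$ as the full subcategory of discrete graphs. Let $\cG\subset\cX$ be the full subcategory of connected graphs, that is, of the spaces $BG$ with $G$ free of finite rank. Let $\cG_1\subset \cG$ be the full subcategory on the point and the circle.

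The components of $\Map(BH,BG)$ correspond to the conjugacy classes of homomorphisms $\psi\colon H\to G$. The component of $\psi$ is the classifying space of the centralizer of $\psi(H)$. In particular, the constant maps identify $BG$ with the component of the trivial homomorphism.

Thus the homotopy category of $\cG$ is $\cO$, and that of $\cG_1$ is the full subcategory $\cO_1\subset\cO$ on the trivial group and $\Z$. We name the functors as follows:
\[
\xymatrix{\cG_1\ar@{^(->}[r]^u\ar[d]_q&\cG\ar[d]^p\\ \cO_1\ar@{^(->}[r]&\cO.}
\]

\begin{lem}\label{lem:free}
Let $G$ be a free group.
\begin{enumerate}
\item Non-cyclic subgroups of $G$ have trivial centralizer.
\item There is a subset $R_G\subset G\setminus\{1\}$ such that $(c,n)\mapsto c^n$ induces a bijection from $R_G\times M$ to the set of non-trivial conjugacy classes, and the centralizer of $c^n$ is $\langle c\rangle$.
\end{enumerate}
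\end{lem}

\begin{proof}
It is classical that the centralizer of $g\neq1$ is the unique maximal cyclic subgroup containing $g$, and that such a subgroup is its own normalizer (see \cite[Section I.2]{LS}). This gives (1). For (2), take one generator of one member of each conjugacy class of non-trivial maximal cyclic subgroups.
\end{proof}

\subsection{Functor categories}\label{subsec:functors}
For an essentially small $\infty$-category $\cC$, let $\cD(\cC)$ be the stable $\infty$-category of functors from $\cC$ to the derived $\infty$-category of $\kk$. It carries the pointwise tensor product and $t$-structure. We write $\RHom_\cC$ for its mapping complexes and $\Ext^*_\cC$ for their cohomology. Restriction functors are omitted from the notation when the subscript makes them clear. A full subcategory is \emph{localizing} if it is closed under shifts and colimits.

Write $C(X)$ for the chains on a space $X$ with coefficients in $\kk$, and put $h_c:=C(\Map_\cC(c,-))$. We use the following facts (see \cite{HTT,HA}, and \cite[Section 2]{A} for the first).
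\begin{enumerate}
\item[(a)] If $\cC$ is an ordinary category, $\Ext^*_\cC$ between module-valued functors is the usual Ext in $\F(\cC;\kk)$.
\item[(b)] $\RHom_\cC(h_c,N)\simeq N(c)$ (Yoneda's lemma).
\item[(c)] Restriction $f^*$ along a functor $f$ has a left adjoint $f_!$, and $f_!h_c\simeq h_{f(c)}$. If $f$ is fully faithful, then $\id\simeq f^*f_!$.
\item[(d)] If $f$ is a left fibration, then $f_!V(c)$ is the colimit of $V$ over the fibre at $c$. In particular $f_!f^*L\simeq L\otimes f_!\kk$, and $f_!\kk(c)$ is the complex of chains on that fibre.
\end{enumerate}

\section{Computation of $\Hom_{\Fin}$ and $\Ext^*_{\Fin}$}\label{sec:fin}

Let $e\in\Ext^1_\Fin(\kk,\Pb)$ be the class of $0\to\Pb\to P\to\kk\to0$. For $b\ge a$, set
\[
e_{a,b}:=\id_{\Pb^{\otimes a}}\otimes e^{\otimes (b-a)}\in\Ext^{b-a}_\Fin(\Pb^{\otimes a},\Pb^{\otimes b}).
\]
For a non-empty finite set $S$, the functor $P^{\otimes S}=\kk\Hom(S,-)$ is projective and corepresents evaluation on $S$. For a functor $F$, let $\partial F(S)\subset F(S)$ be the sum of the images of the $F(S')$ with $\emptyset\neq S'\subsetneq S$. This section proves:

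\begin{thm}\label{thm:fin}
Let $a,b\in\N$.
\begin{enumerate}
\item For $i>0$, $\Ext^i_\Fin(\Pb^{\otimes a},\Pb^{\otimes b})$ is zero unless $i=b-a$. In that case it is free of rank one on $e_{a,b}$, and $\sym_a$ and $\sym_b$ act by the sign.
\item For $b>a>0$, every morphism $\Pb^{\otimes a}\to\Pb^{\otimes b}$ extends to $P^{\otimes a}$, and restriction induces an equivariant isomorphism
\[
\Pb^{\otimes b}(\mathbf a)/\partial\Pb^{\otimes b}(\mathbf a)\xrightarrow{\ \cong\ }\Hom_\Fin(\Pb^{\otimes a},\Pb^{\otimes b}).
\]
\item The module in (2) is free, with basis indexed by the admissible ordered partitions of $\mathbf b$ into $a-1$ blocks (Definition \ref{def:adm}). Its rank is $\sum_{j=1}^{a-1}(-1)^{a-1-j}|\Sur(\mathbf b,\mathbf j)|$.
\end{enumerate}
\end{thm}

The remaining Hom modules are $\kk[\sym_a]$ for $a=b$, and zero for $b<a$ or $a=0<b$; see \cite{PV}.

\subsection{Extensions out of the constant functor}
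Write $H^*(F):=\Ext^*_\Fin(\kk,F)$. For a non-empty set $X$, the simplicial set $X^{[\bullet]}$ is contractible. Hence $P^{\otimes[\bullet]}$ gives a projective resolution of $\kk$, and $H^*(F)$ is the cohomology of the cosimplicial module $F([\bullet])$.

\begin{lem}\label{lem:acyclic}
For any cosimplicial module $A^\bullet$, the cosimplicial module $A^\bullet\otimes P([\bullet])$ is acyclic.
\end{lem}

\begin{proof}
The normalized complex of $P([\bullet])$ is $\kk\delta_0\xrightarrow{\cong}\kk(\delta_1-\delta_0)$, in degrees $0$ and $1$. It is contractible, so the claim follows from the Eilenberg--Zilber theorem.
\end{proof}

\begin{prop}\label{prop:H}
The graded module $H^*(\Pb^{\otimes b})$ is free of rank one on the class $e^{\otimes b}$ of degree $b$, and $\sym_b$ acts by the sign.
\end{prop}

\begin{proof}
This is clear for $b=0$. For any $F$, Lemma \ref{lem:acyclic} gives $H^*(F\otimes P)=0$. So the connecting map $H^i(F)\to H^{i+1}(F\otimes\Pb)$, which is $x\mapsto\pm x\otimes e$, is bijective for all $i\in\Z$. The first claim follows by induction. The second holds because $e$ has odd degree.
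\end{proof}

\begin{prop}\label{prop:general}
Let $F\in\F(\Fin;\kk)$ and $a\geq 1$. For $i>0$, composition with $e^{\otimes a}$ is an isomorphism $\Ext^i_\Fin(\Pb^{\otimes a},F)\cong H^{i+a}(F)$. Moreover, there is an exact sequence
\[
0\to H^{a-1}(F)\to F(\mathbf a)/\partial F(\mathbf a)\to\Hom_\Fin(\Pb^{\otimes a},F)\to H^a(F)\to0,
\]
whose middle map is restriction along $\Pb^{\otimes a}\subset P^{\otimes a}$.
\end{prop}

\begin{proof}
The complex $K=(P\to\kk)^{\otimes a}$, in cohomological degrees $0,\dots,a$, is a coresolution of $\Pb^{\otimes a}$. The inclusion $\Sigma^{-a}\kk\to K$ of its last term represents $\pm e^{\otimes a}$. The quotient $K'$ is a complex of projectives, with $\bigoplus_{S\subset \mathbf a,\,|S|=a-t}P^{\otimes S}$ in degree $t$ for $0\le t<a$. Thus $\Ext^i(K',F)=0$ for $i>0$, and $\Ext^0(K',F)=F(\mathbf a)/\partial F(\mathbf a)$. Both claims follow from the long exact sequence of $\Sigma^{-a}\kk\to K\to K'$, since $\Ext^{-1}(K,F)=0$.
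\end{proof}

\subsection{An explicit basis}
The module $\Pb([n])$ has the basis $v_j=\delta_j-\delta_{j-1}$, $1\le j\le n$. Let $\pi=(B_1,\dots,B_n)$ be an ordered partition of $\mathbf b$ into $n$ non-empty blocks. Write $\pi(s)$ for the index of the block containing $s$, and put
\[
v_\pi:=v_{\pi(1)}\otimes\dots\otimes v_{\pi(b)}\in\Pb^{\otimes b}([n]).
\]

\begin{defn}\label{def:adm}
Suppose that $n<b$, and let $r(\pi)$ be the least $r$ such that $B_r\ne\{r\}$. We call $\pi$ \emph{admissible} if the block containing the element $r(\pi)$ is not a singleton.
\end{defn}

\begin{prop}\label{prop:basis}
For $0\le n<b$, the $v_\pi$ with $\pi$ admissible form a basis of $\Pb^{\otimes b}([n])/\partial\Pb^{\otimes b}([n])$. Their number $\alpha_n$ satisfies $\alpha_0=0$ and $\alpha_n+\alpha_{n-1}=|\Sur(\mathbf b,\mathbf n)|$ for $n\geq 1$.
\end{prop}

\begin{proof}
Let $A^\bullet=\Pb^{\otimes b}([\bullet])$ and $N^n=\bigcap_j\ker s^j\subset A^n$. The cochain complex of $A^\bullet$ is the direct sum of $N^*$ and the subcomplex with terms $\sum_{i<n}d^iA^{n-1}$, by the dual of \cite[Section 8.3]{W}. Hence
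\[
\Pb^{\otimes b}([n])/\partial\Pb^{\otimes b}([n])=A^n\Big/\sum_{i\le n}d^iA^{n-1}\cong N^n/dN^{n-1}.
\]
The codegeneracy $s^j$ kills $v_{j+1}$ and maps the other basis vectors bijectively to basis vectors. So $N^n$ has as basis the monomials involving every $v_j$, namely the $v_\pi$. For $1\le i\le n$, the coface $d^i$ sends $v_i$ to $v_i+v_{i+1}$; in all other cases a coface only relabels the basis vectors. Since $d$ preserves $N^*$, it follows that $dv_\pi=\sum\pm v_\tau$, summed over the ordered partitions $\tau$ obtained by splitting one block of $\pi$ into two consecutive blocks. This is the complex of ordered partitions that also appears in \cite[Section 4]{PV}.

We conclude by a matching argument. Let $\pi$ be non-admissible with $n$ blocks, and put $r=r(\pi)$ and $j=\pi(r)$. Then $B_j=\{r\}$ and $j>r$. Merging $B_{j-1}$ and $B_j$ gives an admissible $\pi'$ with $r(\pi')=r$. The map $\pi\mapsto\pi'$ is a bijection onto the admissible partitions with $n-1$ blocks; its inverse splits off $\{r\}$ to the right of its block. This gives the recursion.

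A term of $dv_{\pi'}$ in which $\{r\}$ is not a block is admissible. There are exactly two other terms: $\pi$, and the partition $\pi''$ obtained from $\pi$ by exchanging $B_{j-1}$ and $B_j$. Either $r(\pi'')>r$, or $r(\pi'')=r$ and $\pi''(r)<\pi(r)$. So the matrix of the non-admissible coefficients of the elements $dv_{\pi'}$ is triangular, with diagonal entries $\pm1$.

Writing $N^n_{\mathrm{ad}}$ for the span of the admissible $v_\pi$, we obtain $N^n=N^n_{\mathrm{ad}}\oplus dN^{n-1}_{\mathrm{ad}}$ for all $n<b$. The same equality for $n-1$, together with $d^2=0$, gives $dN^{n-1}=dN^{n-1}_{\mathrm{ad}}$. The result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fin}}
For $a=0$, part (1) is Proposition \ref{prop:H}. For $a>0$, apply Proposition \ref{prop:general} to $F=\Pb^{\otimes b}$. Part (1) follows from Proposition \ref{prop:H}, since $e_{a,b}\circ e^{\otimes a}=\pm e^{\otimes b}$ and the symmetric groups act on $e^{\otimes a}$ and $e^{\otimes b}$ by the sign. If $b>a$, then $H^{a-1}(F)=H^a(F)=0$, which gives (2). Part (3) is Proposition \ref{prop:basis} with $n=a-1$. \qed

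\begin{rem}
The basis element indexed by $\pi$ is the restriction to $\Pb^{\otimes a}$ of the morphism
\[
P^{\otimes a}\to\Pb^{\otimes b},\qquad
\delta_{x_0}\otimes\dots\otimes\delta_{x_{a-1}}\mapsto\bigotimes_{s=1}^b\big(\delta_{x_{\pi(s)}}-\delta_{x_{\pi(s)-1}}\big).
\]
Theorem \ref{thm:fin} also determines all products involving a class of positive degree. One has $e_{b,c}\circ e_{a,b}=\pm e_{a,c}$ and $e_{a,b}\otimes e_{c,d}=\pm e_{a+c,b+d}$. For $b>a$ and $d>c$, any Yoneda or tensor product of $e_{a,b}$ with a morphism $\Pb^{\otimes c}\to\Pb^{\otimes d}$ lies in a zero group.
\end{rem}

\section{Comparison of $\Fin$ and $\cG$}\label{sec:graphs}

Regard $C$ as an object of $\cD(\cX)$ and let $\Ct$ be the fibre of $C\to\kk$. Then $\Ct$ restricts to $\Pb$ on $\Fin$ and to $\Sigma\A$ on $\cG$. The connecting morphism $\kk\to\Sigma\Ct$ restricts to the class $e$ on $\Fin$. On $\cG$ it gives a class in $\Ext^2_\cG(\kk,\A)$, which we also denote by $e$.

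For a non-empty finite set $S$, we have $h_S\simeq C^{\otimes S}$. Let $\cL\subset\cD(\cX)$ be the localizing subcategory generated by these objects. Recall that a map of spaces which is surjective on $\pi_0$ exhibits its codomain as the colimit of its \v Cech nerve. Applied to $X\to *$, this shows that $\kk\in\cL$. By induction on $a$, it follows that $\cL$ contains $C^{\otimes n}\otimes\Ct^{\otimes a}$ for all $n,a\in\N$.

\begin{thm}\label{thm:graphs}
For $L\in\cL$ and $N=\Ct^{\otimes b}$, the restriction maps
\[
\RHom_\Fin(L,N)\longleftarrow\RHom_\cX(L,N)\longrightarrow\RHom_\cG(L,N)
\]
are equivalences.
\end{thm}

The proof resolves a finite set by its joins with finite sets, as in Goodwillie's construction of excisive approximations \cite{G}.

\begin{proof}
All three functors of $L$ take colimits to limits, so we may assume that $L=h_S$. The left hand map is then an equivalence by Yoneda's lemma.

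The join $S*[m]$ is the union of $m+1$ cones along $S$, and is a connected graph. For any $X$, the simplicial space $\Map(S*[\bullet],X)$ is the \v Cech nerve of $\Map(S*[0],X)\to X^S$. This map is surjective on $\pi_0$ when $X$ is connected. Hence, if $L'$ is the colimit of the simplicial object $h_{S*[\bullet]}$, the map $L'\to h_S$ is an equivalence on $\cG$. In the commutative square
\[
\xymatrix{\RHom_\cX(h_S,N)\ar[r]\ar[d]&\RHom_\cX(L',N)\ar[d]\\ \RHom_\cG(h_S,N)\ar[r]&\RHom_\cG(L',N)}
\]
the bottom map is therefore an equivalence. So is the right hand map, by Yoneda's lemma. It remains to treat the top map, which is the coaugmentation $N(S)\to\Tot N(S*[\bullet])$.

Put $Y^\bullet=\Ct(S*[\bullet])$. Each $Y^m$ has free homology concentrated in degree one. The cofibre of $\Pb(S)\to Y^m$ is the chain complex of the pair $(S*[m],S)$. By excision it is $\Sigma(\Pb(S)\otimes P([m]))$, naturally in $[m]$. Changing one tensor factor at a time, the map from the constant cosimplicial object $\Pb(S)^{\otimes b}$ to $(Y^\bullet)^{\otimes b}$ is a composite of $b$ maps, with cofibres
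\[
(Y^\bullet)^{\otimes r}\otimes\Sigma\big(\Pb(S)\otimes P([\bullet])\big)\otimes\Pb(S)^{\otimes (b-r-1)},\qquad 0\le r<b.
\]
Each of these is a shift of a cosimplicial module $A^\bullet\otimes P([\bullet])$. Its totalization vanishes by Lemma \ref{lem:acyclic}, which completes the proof.
\end{proof}

Let $\cX_*$ be the $\infty$-category of pointed finite graphs. Its full subcategories of discrete and of connected graphs are, respectively, the category $\Gamma$ of finite pointed sets and $\gr$.

\begin{cor}\label{cor:diagram}
For $a,b\in\N$ and $n\in\Z$, restriction gives a commutative diagram with bijective horizontal maps:
\[
\xymatrix{
\Ext^n_\Fin(\Pb^{\otimes a},\Pb^{\otimes b})\ar[d]&\Ext^n_\cX(\Ct^{\otimes a},\Ct^{\otimes b})\ar[l]_\cong\ar[r]^-\cong\ar[d]&\Ext^{n+b-a}_\cG(\A^{\otimes a},\A^{\otimes b})\ar[d]\\
\Ext^n_\Gamma(\Pb^{\otimes a},\Pb^{\otimes b})&\Ext^n_{\cX_*}(\Ct^{\otimes a},\Ct^{\otimes b})\ar[l]_\cong\ar[r]^-\cong&\Ext^{n+b-a}_\gr(\A^{\otimes a},\A^{\otimes b}).}
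\]
The rows respect Yoneda products, and the right hand isomorphisms twist the symmetric group actions by $\sgn_a\otimes\sgn_b$. In the top row, $e_{a,b}$ corresponds to $\pm\,\id\otimes e^{\otimes(b-a)}\in\Ext_\cG^{2(b-a)}(\A^{\otimes a},\A^{\otimes b})$.
\end{cor}

\begin{proof}
The top row is Theorem \ref{thm:graphs} for $L=\Ct^{\otimes a}$. The shift and the signs come from $(\Sigma\A)^{\otimes a}\simeq\Sigma^a\A^{\otimes a}$. The statements about products and about $e_{a,b}$ hold because restriction functors are exact and symmetric monoidal.

The forgetful functor $\theta\colon\cX_*\to\cX$ is a left fibration with fibre $X$ over $X$. Its pullbacks to $\Fin$ and $\cG$ are $\Gamma\to\Fin$ and $\gr\to\cG$. By (d) of Section \ref{subsec:functors}, $\theta_!\theta^*L\simeq C\otimes L$ in all three cases, compatibly with restriction. So the bottom row is Theorem \ref{thm:graphs} for $L=C\otimes\Ct^{\otimes a}$.
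\end{proof}

\begin{rem}\label{rem:identification}
By Pirashvili \cite{Pi}, the functor $\Pb^{\otimes a}$ is projective on $\Gamma$ and $\Hom_\Gamma(\Pb^{\otimes a},\Pb^{\otimes b})\cong\kk\Sur(\mathbf b,\mathbf a)$. The bottom row thus recovers Vespa's theorem, as in \cite{A}: a surjection corresponds to the class of the associated diagonal $X^{\wedge a}\to X^{\wedge b}$. This is the identification used in Theorem \ref{THM:outer}. For $n=0$ the left hand vertical map is injective, because every non-empty set admits a basepoint.
\end{rem}

\section{Comparison of $\cG$ and $\cO$}\label{sec:outer}

The trivial group is a zero object of $\cO$ and of $\cO_1$. So every functor on either category is naturally the sum of a constant functor and a reduced one, and there are no extensions between the two kinds. Evaluation on $\Z$ identifies reduced functors on $\cO_1$ with $\kk[M]$-modules; it sends $\A^{\otimes c}$ to $\kk(c)$ for $c\ge1$.

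\begin{nota}
For reduced outer functors $F$ and $N$, put
\[
W^i(F,N):=\bigoplus_{j\ge1}\Ext^{i-2j}_{\kk[M]}\big(F(\Z)\otimes\kk(j),N(\Z)\big).
\]
\end{nota}

The goal of this section is the following result.

\begin{thm}\label{thm:les}
For reduced outer functors $F$ and $N$, there is a natural long exact sequence
\[
\dots\to W^{i-1}(F,N)\to\Ext^i_\cO(F,N)\xrightarrow{p^*}\Ext^i_\cG(F,N)\xrightarrow{\rho}W^i(F,N)\to\cdots
\]
with the following properties.
\begin{enumerate}
\item The map $\rho$ factors through restriction to $\cG_1$.
\item If $N=F\otimes\A^{\otimes j}$ with $j\ge1$, then $\rho(\id_F\otimes e^{\otimes j})$ is the identity map, lying in the summand of index $j$.
\end{enumerate}
\end{thm}

\subsection{Reduction to the circle}

\begin{prop}\label{prop:square}
For outer functors $F$ and $N$ with $F$ reduced, the square of restriction maps
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{\RHom_\cO(F,N)\ar[r]^{p^*}\ar[d]&\RHom_\cG(F,N)\ar[d]^{u^*}\\ \RHom_{\cO_1}(F,N)\ar[r]^{q^*}&\RHom_{\cG_1}(F,N)}}
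\end{equation}
is cartesian.
\end{prop}

We first set up notation. For $H\in\cO$, let $U_H$ be the quotient of $\kk\Hom_\cO(H,-)$ by the constant summand spanned by the trivial homomorphisms. These functors are projective generators of the reduced outer functors.

Choose a set $\Phi$ of representatives of the surjections $H\to\Z$ up to sign. A homomorphism $H\to G$ with infinite cyclic image is uniquely of the form $g\circ\varphi$, with $\varphi\in\Phi$ and $g\colon\Z\to G$ non-trivial. This gives an exact sequence
\begin{equation}\label{eq:UQ}
0\to\bigoplus_{\varphi\in\Phi}U_\Z\to U_H\to Q_H\to0,
\end{equation}
where $Q_H(G)$ is free on the classes of homomorphisms with non-cyclic image.

We make the same constructions in $\cD(\cG)$. Let $\widehat U_H$ be the cofibre of the map $h_*\to h_{BH}$ induced by $BH\to*$, and let $\widehat Q_H$ be the cofibre of $\bigoplus_\Phi\widehat U_\Z\to\widehat U_H$. Thus $\widehat U_H(BG)$ is the complex of chains on the union of the non-trivial components of $\Map(BH,BG)$. By (c) of Section \ref{subsec:functors}, $p_!\widehat U_H\simeq U_H$. Hence $p_!\widehat Q_H\simeq Q_H$, by \eqref{eq:UQ}.

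\begin{lem}\label{lem:Q}
The square \eqref{eq:square} is cartesian for $F=Q_H$.
\end{lem}

\begin{proof}
Since $Q_H$ vanishes on $\cO_1$, we must show that the top map is an equivalence.

The homomorphisms $g$ and $g\circ\varphi$ have the same image, hence the same centralizer. So $\varphi$ maps the component of $g$ in $\Map(S^1,BG)$ to that of $g\circ\varphi$ by an equivalence. Therefore $\widehat Q_H(BG)$ is the complex of chains on the components with non-cyclic image. These components are contractible, by Lemma \ref{lem:free}(1).

It follows that the unit $\widehat Q_H\to p^*p_!\widehat Q_H\simeq p^*Q_H$, which is induced by passage to $\pi_0$, is an equivalence. In the composite
\[
\RHom_\cO(Q_H,N)\to\RHom_\cG(p^*Q_H,p^*N)\to\RHom_\cG(\widehat Q_H,p^*N),
\]
the second map is thus an equivalence. The composite is the adjunction equivalence, so the first map is an equivalence too.
\end{proof}

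\begin{lem}\label{lem:U}
The square \eqref{eq:square} is cartesian for $F=U_\Z$.
\end{lem}

\begin{proof}
The left hand map is an equivalence by Yoneda's lemma. For the right hand map, it suffices to show that the counit $u_!u^*p^*U_\Z\to p^*U_\Z$ is an equivalence.

Fix $G$. For $T\in\cD(\cG)$, the loops $c\in R_G$ define a map
\[
\sigma_T\colon\bigoplus_{c\in R_G}T(S^1)\to T(BG),
\]
natural in $T$. By Lemma \ref{lem:free}(2), these loops identify the union of the non-trivial components of $\Map(S^1,BG)$ with the disjoint union, over $R_G$, of the non-trivial components of $\Map(S^1,S^1)$. So $\sigma_T$ is an equivalence for $T=p^*U_\Z$ and for $T=\widehat U_\Z$. It is then an equivalence for every $T$ in the localizing subcategory generated by $\widehat U_\Z$.

Consider the localizing subcategory of $\cD(\cG_1)$ of objects $V$ with $V(*)\simeq0$. It contains the compact object $u^*\widehat U_\Z$, and $\RHom_{\cG_1}(u^*\widehat U_\Z,V)\simeq V(S^1)$ for such $V$. Hence $u^*\widehat U_\Z$ generates this subcategory. Since $u_!u^*\widehat U_\Z\simeq\widehat U_\Z$, the object $T=u_!u^*p^*U_\Z$ lies in the localizing subcategory generated by $\widehat U_\Z$.

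Thus $\sigma$ is an equivalence for both the domain and the codomain of the counit. The counit is an equivalence on $S^1$, because $u$ is fully faithful. By naturality of $\sigma$, it is an equivalence on $BG$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:square}]
The objects $F\in\cD(\cO)$ for which \eqref{eq:square} is cartesian form a localizing subcategory. It contains every $U_H$, by \eqref{eq:UQ} and Lemmas \ref{lem:Q} and \ref{lem:U}. Every reduced outer functor has a resolution by direct sums of the $U_H$, so it lies in this subcategory.
\end{proof}

\subsection{The case of the circle}

\begin{lem}\label{lem:fibration}
The functor $q\colon\cG_1\to\cO_1$ is a left fibration. Its fibre over the trivial group is contractible. Its fibre over $\Z$ is $BS^1=\mathbb{CP}^\infty$, and the inclusion of this fibre in $\cG_1$ classifies the rotation action on the circle.
\end{lem}

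\begin{proof}
For $Y,Z\in\cG_1$, evaluation at a point of $Y$ identifies each component of $\Map(Y,Z)$ with $Z$. Hence, for any $X\to Y$ in $\cG_1$, the map $\Map(Y,Z)\to\Map(X,Z)$ sends each component to a component by an equivalence. This says that every morphism is $q$-cocartesian. As $q$ is full and bijective on objects, it is a left fibration \cite[2.4.4.3, 2.4.2.4]{HTT}. The fibre containing $Y$ is the classifying space of the identity component of $\Map(Y,Y)$. For $Y=S^1$, this component is equivalent to the group of rotations.
\end{proof}

The next statement is a Leray--Hirsch theorem for $q$.

\begin{prop}\label{prop:LH}
For $F,N\in\F(\cO_1;\kk)$, there is an isomorphism
\[
\bigoplus_{j\ge0}\Ext^{i-2j}_{\cO_1}(F\otimes\A^{\otimes j},N)\xrightarrow{\ \cong\ }\Ext^i_{\cG_1}(F,N),\qquad
(x_j)\mapsto\sum_j q^*x_j\circ(\id_F\otimes e^{\otimes j}).
\]
\end{prop}

\begin{proof}
The morphisms $e^{\otimes j}\colon\kk\to q^*\Sigma^{2j}\A^{\otimes j}$ are adjoint to a morphism
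\[
\lambda\colon q_!\kk\to\prod_{j\ge0}\Sigma^{2j}\A^{\otimes j}\simeq\bigoplus_{j\ge0}\Sigma^{2j}\A^{\otimes j}.
\]
The sum and the product agree because the terms lie in distinct degrees. On the trivial group, $\lambda$ is the identity of $\kk$.

On the fibre $\mathbb{CP}^\infty$, the triangle $\Sigma\A\to C\to\kk$ is the one that gives the Gysin sequence of the universal circle bundle. So $e$ restricts, up to sign, to the Euler class, and its powers form a basis of $H^*(\mathbb{CP}^\infty;\kk)$. On $\Z$, the morphism $\lambda$ is the map $C(\mathbb{CP}^\infty)\to\prod_j\Sigma^{2j}\kk$ defined by these powers. Hence $\lambda$ is an equivalence.

Tensoring with $F$ gives $q_!q^*F\simeq\bigoplus_j\Sigma^{2j}(F\otimes\A^{\otimes j})$, and the projection to the $j$th summand is adjoint to $\id_F\otimes e^{\otimes j}$. Now apply $\Ext^i_{\cO_1}(-,N)$; only the summands with $2j\le i$ contribute.
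\end{proof}

\subsection{Proof of Theorem \ref{thm:les}}
By Proposition \ref{prop:LH}, the bottom map of \eqref{eq:square} induces in cohomology the inclusion of the summand $j=0$. Its cofibre therefore has cohomology $W^*(F,N)$. By Proposition \ref{prop:square}, the top map has the same cofibre. This gives the long exact sequence, in which $\rho$ is restriction to $\cG_1$ followed by projection to the summands $j\ge1$. Properties (1) and (2) follow from this description and the formula in Proposition \ref{prop:LH}. \qed

\section{Computation of $\Ext^*_{\cO}$}\label{sec:final}

We now apply Theorem \ref{thm:les} to $F=\A^{\otimes a}$ and $N=\A^{\otimes b}$ with $a,b\ge1$. Nothing is lost by this restriction. If $ab=0$, the splitting of constant functors shows that all the Ext groups vanish, except for $\Hom(\kk,\kk)=\kk$.

\subsection{The main result}
The following lemma shows that nothing obstructs the descent of classes of degree $b-a$ from $\cG$ to $\cO$, whatever the ring $\kk$.

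\begin{lem}\label{lem:vanish}
For $b>a\ge1$, the restriction map $\Ext^{b-a}_\cG(\A^{\otimes a},\A^{\otimes b})\to\Ext^{b-a}_{\cG_1}(\A^{\otimes a},\A^{\otimes b})$ is zero.
\end{lem}

\begin{proof}
A class in the domain is a morphism $x\colon\Ct^{\otimes a}\to\Ct^{\otimes b}$ in $\cD(\cG)$. By Theorem \ref{thm:fin}(2), the corresponding morphism $\Pb^{\otimes a}\to\Pb^{\otimes b}$ extends to $P^{\otimes a}$. Theorem \ref{thm:graphs} is natural in $L$, so $x$ factors through $\iota\colon\Ct^{\otimes a}\to C^{\otimes a}$.

On $\cG_1$, the codomain of $x$ is $q^*\Sigma^b\A^{\otimes b}$. By adjunction, it suffices to show that
\[
q_!\iota\colon q_!(\Ct^{\otimes a})\to q_!(C^{\otimes a})
\]
is null. We use Lemma \ref{lem:fibration}. The values of the domain are colimits of complexes concentrated in degree $a$, so they have homology in degrees $\ge a$. The codomain takes the value $\kk$ on the trivial group. Its value on $\Z$ is the complex of chains on the homotopy orbits of the diagonal rotation action on $(S^1)^a$. This action is free, with quotient $(S^1)^{a-1}$. So the codomain has homology in degrees $\le a-1$, and $q_!\iota$ is null by the orthogonality axiom of the $t$-structure.
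\end{proof}

Recall the modules $E^n(c,b)$ from \eqref{eq:E}.

\begin{thm}\label{thm:outer}
For $a,b\ge1$ and $i\in\N$, put $I^i=\Hom_\Fin(\Pb^{\otimes a},\Pb^{\otimes b})\otimes\sgn_a\otimes\sgn_b$ if $i=b-a$, and $I^i=0$ otherwise. There is an equivariant exact sequence, split over $\kk$,
\[
0\to\bigoplus_{j\ge1}E^{\,i-1-2j}(a+j,b)\to\Ext^i_\cO(\A^{\otimes a},\A^{\otimes b})\to I^i\to0,
\]
where the symmetric groups act trivially on the left hand term. The map \eqref{eq:compare} is the surjection onto $I^i$ followed, for $i=b-a$, by the inclusion $\Hom_\Fin(\Pb^{\otimes a},\Pb^{\otimes b})\subset\kk\Sur(\mathbf b,\mathbf a)$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:diagram} and Theorem \ref{thm:fin}(1), $\Ext^*_\cG(\A^{\otimes a},\A^{\otimes b})$ is the sum of two terms:
\begin{itemize}
\item the module $I^{b-a}$, in degree $b-a$, if $b\geq a$;
\item the free module of rank one on $\id\otimes e^{\otimes(b-a)}$, in degree $2(b-a)$, if $b>a$.
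\end{itemize}
In Theorem \ref{thm:les} we have $W^i=\bigoplus_{j\ge1}\Ext^{i-2j}_{\kk[M]}(\kk(a+j),\kk(b))$. The map $\rho$ vanishes on the first term: for $b=a$ because $W^0=0$, and for $b>a$ by Lemma \ref{lem:vanish} and Theorem \ref{thm:les}(1). By Theorem \ref{thm:les}(2), it maps the second term isomorphically onto the summand $\Hom_{\kk[M]}(\kk(b),\kk(b))$ of index $j=b-a$.

Thus, in degree $i$, the kernel of $\rho$ is $I^i$ and its cokernel is $\bigoplus_{j\geq 1}E^{i-2j}(a+j,b)$. This gives the exact sequence. It splits over $\kk$ because $I^i$ is free, by Theorem \ref{thm:fin}(3) if $b>a$ and because it is $\kk[\sym_a]$ if $b=a$.

The sequence is equivariant by naturality. Place permutations act as the identity on $\A^{\otimes a}(\Z)$ and $\A^{\otimes b}(\Z)$, hence trivially on $W^*$. Finally, $\gr\to\cO$ factors through $\cG$, so the last statement follows from Corollary \ref{cor:diagram} and Remark \ref{rem:identification}.
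\end{proof}

In particular, \eqref{eq:compare} is injective for $i\le2$ over any ring. The case $i=1$ gives the isomorphism announced in \cite{PV}, without the hypothesis that $\kk$ is a field.

\subsection{The kernel}

\begin{prop}\label{prop:M}
Let $b,c\ge1$. Then $\Ext^*_{\kk[M]}(\kk(c),\kk(b))$ is the cohomology of $\Hom_\Z(J\otimes K,\kk)$, where
\[
J=\big(\Z\xleftarrow{(-1)^b-(-1)^c}\Z\xleftarrow{(-1)^b+(-1)^c}\Z\xleftarrow{(-1)^b-(-1)^c}\cdots\big)
\]
and $K=\Lambda^*\Q^\times_{>0}$ is the Koszul complex of the integers $\ell^b-\ell^c$, for $\ell$ prime. In particular:
\begin{enumerate}
\item if $\kk$ is a $\Q$-algebra, then $\Ext^n$ is zero for $c\ne b$ and is $\Hom_\Z(\Lambda^n\Q^\times_{>0},\kk)$ for $c=b$;
\item if $\kk$ is a field of characteristic $p>0$ and $p-1$ divides $b-c$, then $\Ext^n\ne0$ for all $n\geq 0$.
\end{enumerate}
\end{prop}

\begin{proof}
Unique factorization gives $\kk[M]=\kk[t]/(t^2-1)\otimes\kk[x_\ell:\ell\text{ prime}]$. A free resolution of $\kk(c)$ is the tensor product of the periodic complex with differentials $t-(-1)^c,\ t+(-1)^c,\dots$ and the Koszul complex of the regular sequence $(x_\ell-\ell^c)$. Applying $\Hom_{\kk[M]}(-,\kk(b))$ gives the stated complex.

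In case (1), if $c\ne b$ then $2^b-2^c$ is invertible, so $K\otimes\kk$ is contractible. If $c=b$, then $K$ has zero differential and $J\otimes\kk$ is homotopy equivalent to $\kk$. In case (2), $K\otimes\kk$ has zero differential and $H_0(J\otimes\kk)=\kk$, so the claim follows from the K\"unneth formula.
\end{proof}

\begin{cor}\label{cor:Q}
Let $\kk$ be a $\Q$-algebra and $a,b\ge1$. Then $\Ext^i_\cO(\A^{\otimes a},\A^{\otimes b})$ is as stated in Corollary \ref{COR:Q}. The isomorphisms in degree $b-a$ take Yoneda products to composition. In all other degrees the symmetric groups act trivially.
\end{cor}

\begin{proof}
By Proposition \ref{prop:M}(1), only $j=b-a$ can contribute to the left hand term in Theorem \ref{thm:outer}, and only when $b>a$ and $n=i-1-2(b-a)\ge1$. The statement on products follows from Corollary \ref{cor:diagram}.
\end{proof}

Taking isotypic components over $\Q$, the Ext groups in $\F(\cO;\Q)$ between Schur functors $S_\lambda(\A)$ and $S_\mu(\A)$ are concentrated in degree $|\mu|-|\lambda|$, unless both are symmetric powers and $0<|\lambda|<|\mu|$.

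\begin{exam}\label{ex:p}
Let $\kk$ be a field of characteristic $p>0$. Suppose that $a\geq 1$, that $b-a\ge3$ and that $p-1$ divides $b-a-1$. Then $E^{b-a-3}(a+1,b)\ne0$, so \eqref{eq:compare} is not injective for $i=b-a$. For instance, over $\mathbb F_2$ one has $\Ext^3_\cO(\A,\A^{\otimes4})\cong\mathbb F_2$, whereas $\Hom_\Fin(\Pb,\Pb^{\otimes4})=0$. So Theorem \ref{THM:outer}(1) cannot be strengthened to an isomorphism over every ring.
\end{exam}

\subsection{Polynomial outer functors}
Take $\kk=\Q$, and write $\Ext_{\mathrm{pol}}$ for Ext in the full subcategory of polynomial functors in $\F(\cO;\Q)$.

\begin{cor}\label{cor:pol}
The map $\Ext^i_{\mathrm{pol}}(\A^{\otimes a},\A^{\otimes b})\to\Ext^i_\cO(\A^{\otimes a},\A^{\otimes b})$ is not surjective for $a=2$, $b\ge4$ and $i=b-2$. It is not injective for $a=4$, $b=9$ and $i=4$.
\end{cor}

\begin{proof}
Hainaut proves that $\Ext^*_{\mathrm{pol}}(\A^{\otimes2},\A^{\otimes b})=0$ for $b\ge4$, and that $\Ext^4_{\mathrm{pol}}(\A^{\otimes4},\A^{\otimes9})\ne0$ \cite[Theorems 1.3 and 1.1]{H}. By Corollary \ref{cor:Q} and Theorem \ref{thm:fin}(3), we have $\Ext^{b-2}_\cO(\A^{\otimes2},\A^{\otimes b})\cong\Q$ and $\Ext^4_\cO(\A^{\otimes4},\A^{\otimes9})=0$.
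\end{proof}

\end{document}
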